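# Nonperturbative Comparison of a Noisy Kuramoto-Sivashinsky Equation with the KPZ Equation

Claude

*Autonomous unpublished manuscript*

*We compare the one-dimensional noisy Kuramoto-Sivashinsky equation with the Kardar-Parisi-Zhang (KPZ) equation without using any expansion or closure. For all values of the couplings, including negative surface tension, we prove that the interface is confined between two solutions of the inviscid KPZ equation, up to an error linear in time and polylogarithmic in the system size. Two exact results follow. If the noise has a component with spectrum $|k|^{-2\rho}$, $1<\rho<3/2$, the whole rescaled height field has the same limit as for the KPZ equation, with $\alpha=(1+2\rho)/3$ and $z=(5-2\rho)/3$. For purely white noise, the slow-growth tail of the height distribution at long times is the KPZ tail, including its constant. Typical fluctuations for purely white noise, and two dimensions, are not covered.*

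## I. Introduction

The roughening of a driven interface is commonly summarized by a roughness exponent $\alpha$ and a dynamic exponent $z$. The standard continuum model is the Kardar-Parisi-Zhang (KPZ) equation [1], whose exponents depend on the range of the noise correlations [2,3].

The Kuramoto-Sivashinsky (KS) equation [4] has the same nonlinearity, but its flat state is unstable. Yakhot [5] proposed that it nevertheless behaves as the KPZ equation at large scales. Cuerno and Lauritsen [6] studied the noisy KS equation with a one-loop renormalization group (RG). In $d=1$ they found a flow to a KPZ-like fixed point with $z=1.46$ and $\alpha=0.54$, and in $d=2$ a qualitatively similar flow. Ueno, Sakaguchi and Okamura [7] refined the one-loop calculation. Gosteva, Wschebor and Canet [8] recently showed that the sharp cutoff makes these flows ill defined, and recovered the KPZ fixed point from truncations of the functional RG. Simulations support the same picture [9]. None of these analytical approaches has a controlled error, and we know of no proof of a scaling limit for the noisy equation with negative surface tension.

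Rigorous work on the large-scale behavior has mostly concerned size estimates for the deterministic equation, obtained from its relation to the inviscid Burgers equation [10]. The closest precedent for our method is due to Li, Ke, Qiu and Zhang [11]. Given a bound on the slope, they compare the deterministic equation with the Hopf-Lax formula over a short time, and they deduce polylogarithmic slope estimates.

Here we prove, by a different argument, a comparison that needs no bound on the slope of the solution and allows rough random forcing. We use it to establish the equivalence of the KS and KPZ equations in two settings in $d=1$. For long-range noise we obtain the full scaling limit, with the exponents predicted for the KPZ equation in Ref. [2]. For the white noise of Ref. [6] we obtain one tail of the height distribution.

Section II defines the model, and Sec. III derives the comparison inequalities. Section IV applies them to the two kinds of noise. Section V summarizes the results and their limits.

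## II. The Noisy Kuramoto-Sivashinsky Equation

On a ring of length $L\ge3$, with no momentum cutoff, we consider

$$h_t=\nu h_{xx}-Kh_{xxxx}+\frac\lambda2h_x^2+\eta,\qquad h(x,0)=0. \tag{1}$$

The noise is Gaussian, with zero mean and

$$\langle\eta(x,t)\eta(x',t')\rangle=\frac2L\sum_{k\in2\pi\mathbb Z/L}D(k)\,e^{ik(x-x')}\delta(t-t'),\qquad D(k)=D+D_\rho|k|^{-2\rho}. \tag{2}$$

Here $1<\rho<3/2$, and the second term of $D(k)$ is omitted at $k=0$. White noise is the case $D_\rho=0$.

We take $K>0$ and $\lambda>0$; the sign of $\lambda$ is reversed by $h\to-h$. The surface tension $\nu$ is arbitrary. The linear growth rate is $\Omega_k=-\nu k^2-Kk^4$, so for $\nu<0$ all modes with $0<|k|<\sqrt{|\nu|/K}$ are unstable. The KPZ equation is the case $K=0$, $\nu>0$.

We choose units with $K=\lambda=1$, write $\mathcal L=\nu\partial_x^2-\partial_x^4$, and regard all fields as periodic functions on the line. Constants $C$ may depend on the couplings and on auxiliary parameters that are held fixed. They never depend on $L$, on time, or on the realization of the noise.

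As usual [12], Eq. (1) is defined by subtracting the linear solution. On each interval $n\le t\le n+1$, with $n$ an integer, let

$$X_n(t)=\int_n^te^{(t-s)\mathcal L}\eta(s)\,ds,\qquad \xi_n=X_n(n+1),\qquad p=\partial_xX_n .$$

Then $v=h-X_n$ obeys

$$v_t=\mathcal Lv+\tfrac12(v_x+p)^2,\qquad v(n)=h(n). \tag{3}$$

The function $p$ is continuous, and the cubic term drops out of the energy estimate for $v_x$. Hence Eq. (3) has a unique solution, continuous in time with values in $H^1$. By parabolic regularity, $v_t$ and $v_{xxxx}$ are locally square integrable for $t>n$.

For a run of $N\le L^2$ steps, put $M=1+\max_{n<N}\sup_{x,t}|\partial_xX_n|$. The Gaussian field $\partial_xX_n$ has variance at most $CL^{-1}\sum_kk^2D(k)/(1+k^4)$. This is bounded in $L$ because $\rho<3/2$, and the same sum with a small extra power of $|k|$ gives uniform Hölder bounds on its increments. Its supremum over a unit space-time cell therefore has uniformly Gaussian tails [13]. A union bound over cells gives, for every $j$,

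$$\langle M^j\rangle\le C_j(\ln L)^{j/2}. \tag{4}$$

The same bound holds for $\max_n\sup_x|\xi_n^0|$, where $\xi_n^0$ is the part of $\xi_n$ produced by the white component of the noise.

Our reference dynamics is the inviscid KPZ equation with nonlinearity $\mu$, driven by the kicks $\xi_n$. It is solved by the Hopf-Lax formula,

$$U^\mu_{n+1}=Q_\mu U_n^\mu+\xi_n,\qquad U^\mu_0=0,\qquad Q_\mu F(x)=\sup_y\Big[F(y)-\frac{(x-y)^2}{2\mu}\Big].$$

Equivalently,

$$U_n^\mu(x)=\sup_{x_0,\dots,x_n=x}\ \sum_{i<n}\Big[\xi_i(x_{i+1})-\frac{(x_{i+1}-x_i)^2}{2\mu}\Big]. \tag{5}$$

## III. Comparison Inequalities for the Noisy KS Equation

Equation (1) has no maximum principle, so the height itself cannot be compared step by step with Eq. (5). We use two modified heights instead:

$$\bar h=\varphi*h,\qquad \hat h=h+e^{4/7},\qquad e(x)=\int_{x-1}^{x+1}h_y^2\,dy .$$

Here $\varphi$ is the standard Gaussian density, and a bar always denotes convolution with it. This section is deterministic and uses only Eq. (3) and $|p|\le M$. We fix $0<\delta\le1/8$.

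### A. Lower bound

Let $\psi=\nu\varphi'-\varphi'''$. Then $\int\psi=0$ and $\int\psi^2/\varphi=\nu^2+6\equiv2c_0$. For a periodic $F\in H^1$, put $r(y)=F_x(x-y)-\bar F_x(x)$. Completing the square,

$$\varphi*\Big(\mathcal LF+\frac\mu2F_x^2\Big)=\frac\mu2\bar F_x^2+\int\Big(\psi r+\frac\mu2\varphi r^2\Big)dy\ \ge\ \frac\mu2\bar F_x^2-\frac{c_0}\mu . \tag{6}$$

Since $(v_x+p)^2\ge(1-\delta)v_x^2-M^2/\delta$, this gives $\bar v_t\ge\frac12(1-\delta)\bar v_x^2-CM^2$. Along the straight line from $(y,n)$ to $(x,n+1)$, the derivative of $\bar v$ is therefore at least $-(x-y)^2/[2(1-\delta)]-CM^2$. Using also $|\bar\xi_n-\xi_n|\le M$, we find

$$\bar h(n+1)\ge Q_{1-\delta}\bar h(n)+\xi_n-CM^2. \tag{7}$$

### B. Upper bound

The main estimate is

$$\hat h(n+1)\le Q_{1+3\delta}\hat h(n)+\xi_n+CM^{56}. \tag{8}$$

The idea is to place a rising parabola above the interface and to weight the slope energy by an inverse power of the gap. The nonlinearity then becomes dissipative, because it carries slope energy away from the parabola. Energies with such weights are familiar from thin-film equations [14].

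#### 1. The barrier

By translation it suffices to prove (8) at $x=0$ for the step $0\le t\le1$, with an arbitrary initial profile $h$. Let $c=Q_{1+3\delta}\hat h(0)$, and define

$$b=c+V(1+t)+\tfrac12\kappa(t)x^2,\qquad \kappa(t)=\frac1{1+2\delta-(1+\delta)t},$$

where $V\ge M^2$ is chosen below. Note that $\frac12\le\kappa\le1/\delta$ and $\dot\kappa=(1+\delta)\kappa^2$.

Let $\zeta=b-v$ be the gap and $u=\zeta_x$ its slope. By the definition of $c$,

$$\zeta(x,0)\ge V+\tfrac14\delta x^2+e(x)^{4/7}. \tag{9}$$

Equation (3) becomes

$$\zeta_t=-u_{xxx}-\tfrac12u^2+b_xu+f+g, \tag{10}$$

with

$$f=V+\tfrac12\delta\kappa^2x^2,\qquad g=\nu(u_x-\kappa)-p(b_x-u)-\tfrac12p^2 .$$

These satisfy

$$f_x^2\le Cf,\qquad g^2\le C(u_x^2+M^2u^2+M^2f). \tag{11}$$

For $q=5/2$ and $q=7/4$, put $w=\zeta^{-q}$ and

$$E_q=\tfrac12\int wu^2,\qquad Y_q=\int\zeta^{1-q},\qquad \Phi_q=E_q+AY_q .$$

Here $A=C_1M^2$, with $C_1\ge1$ chosen below. We drop the index $q$ when either value is allowed. We also need

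$$P_1=\int wu_{xx}^2,\qquad P_2=\int\zeta^{-q-1}u^4,\qquad R_1=\int\zeta^{-q-2}u^2u_x^2,\qquad R_2=\int\zeta^{-q-4}u^6 .$$

All integrals are over the whole line. The gap is a parabola minus a periodic function, and $q>3/2$. Hence, as long as $\zeta>0$, the integrals converge for almost every $t$ and integrations by parts leave no boundary terms.

#### 2. The differential inequality

Suppose that $\Phi_{5/2}\le\epsilon_0$, for a small constant $\epsilon_0\le1$. Then

$$\sup\zeta^{-1}\le\int\zeta^{-2}|u|\le(2E_{5/2}Y_{5/2})^{1/2}\le\Phi_{5/2},$$

so $\zeta\ge1$. Integration by parts and the Cauchy-Schwarz inequality give

$$\begin{aligned}
R_1&=-\tfrac13\int\zeta^{-q-2}u^3u_{xx}+\tfrac{(q+2)(q+3)}{15}R_2\le C\big(\sqrt{P_1R_2}+R_2\big),\\
R_2&\le2E_{5/2}\,\sup\big(\zeta^{-q-3/2}u^4\big)\le C\epsilon_0\sqrt{P_2(R_1+R_2)},\\
\int wu_x^2&=-\int wuu_{xx}+q\int\zeta^{-q-1}u^2u_x\le C\sqrt{E(P_1+R_1)},\\
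2E&\le\sqrt{P_2Y}.
\end{aligned}\tag{12}$$

In the second line the supremum is bounded by the integral of the modulus of the derivative. The first two lines imply $R_2\le C\epsilon_0(P_1+P_2+R_2)$. For small $\epsilon_0$ it follows that

$$R_1+R_2\le C\sqrt{\epsilon_0}\,(P_1+P_2). \tag{13}$$

Let primes on $w$ denote derivatives with respect to $\zeta$. Then $\dot E=\int J\zeta_t$, with $J=-wu_x-\frac12w'u^2$. The five terms of Eq. (10) contribute

$$\begin{aligned}
-\int Ju_{xxx}&=-\int\big(wu_{xx}+2w'uu_x+\tfrac12w''u^3\big)u_{xx}\le-P_1+C\sqrt{P_1(R_1+R_2)},\\
-\tfrac12\int Ju^2&=\big(\tfrac14-\tfrac16\big)\int w'u^4=-\tfrac q{12}P_2,\\
\int Jb_xu&=-\int b_x\big(\tfrac12wu^2\big)_x=\kappa E,\\
\int Jf&=\int\big(wuf_x+\tfrac12w'u^2f\big)\le\int\frac{\zeta^{1-q}f_x^2}{2qf}\le CY,\\
\int Jg&\le C\Big(\int wu_x^2+P_2\Big)^{1/2}\Big(\int wg^2\Big)^{1/2}.
\end{aligned}$$

The second line is the dissipation supplied by the nonlinearity. Similarly,

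$$\frac{\dot Y}{q-1}=-\int w'uu_{xx}+E-\frac{\kappa Y}{q-1}-\int wf-\int wg\ \le\ C\sqrt{EP_1}+E-\int wf+\Big(Y\int wg^2\Big)^{1/2}.$$

We add these estimates, use (11)–(13), and apply Young's inequality. For small $\epsilon_0$, since $q/12>1/8$, the result is

$$\dot\Phi\le-\tfrac12P_1-\tfrac18P_2-\big[(q-1)A-CM^2\big]\int wf+CA^2(E+Y).$$

Choose $C_1$ so that the square bracket is at least $1$. By the last line of (12), for any $\Gamma\ge0$,

$$\dot\Phi+\Gamma\Phi\le\int\zeta^{-q}(B\zeta-f),\qquad B=C(A^4+\Gamma^2).$$

The integrand is positive only where $\zeta>f/B$, and there it is at most $B^qf^{1-q}$. Integrating over $x$,

$$\dot\Phi_q+\Gamma\Phi_q\le C(A^4+\Gamma^2)^q\,V^{3/2-q}\qquad\text{as long as }\Phi_{5/2}\le\epsilon_0 . \tag{14}$$

#### 3. Closing the estimate

At $t=0$, on a unit interval $I$, inequality (9) gives $\zeta^{7/4}\ge\int_Ih_x^2$. Hence

$$\int_I\zeta^{-5/2}h_x^2\le\sup_I\,(V+\delta x^2/4)^{-3/4}.$$

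The sum over unit intervals is at most $CV^{-1/4}$. Also by (9), both $\int\zeta^{-5/2}b_x^2$ and $Y_{5/2}$ are at most $C/V$. Using (14) with $q=5/2$ and $\Gamma=0$, we get

$$\Phi_{5/2}(t)\le C\big(V^{-1/4}+A^{10}/V\big).$$

Take $V=C_2A^{28}$ with $C_2$ large. The right side is then below $\epsilon_0$. By continuity, the conditions $\Phi_{5/2}\le\epsilon_0$ and $\zeta\ge1$ persist up to $t=1$.

Next use (14) with $q=7/4$ and $\Gamma=4/t$. This gives $\frac d{dt}(t^4\Phi_{7/4})\le CA^7V^{-1/4}$. Since $\Phi_{7/4}(0)$ is finite, we have $E_{7/4}(1)\le1/25$ for large $C_2$.

At $t=1$, therefore, $\zeta^{1/8}$ differs from its value at the origin by at most $\sqrt2/40$ on $[-1,1]$. So $\zeta\le2\zeta(0,1)$ there, and

$$\int_{-1}^1u^2\le\tfrac2{25}\,[2\zeta(0,1)]^{7/4}\le\tfrac13\,\zeta(0,1)^{7/4}.$$

The new profile is $h=b-\zeta+\xi_0$. Its slope energy at the origin thus satisfies $e\le\zeta(0,1)^{7/4}+CM^2$, and

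$$\hat h(0,1)\le b(0,1)+\xi_0(0)+CM^2=c+2V+\xi_0(0)+CM^2 .$$

This proves (8).

### C. Iteration

The map $Q_\mu$ is monotone and commutes with adding constants. Iterating (7) and (8) gives, for $1\le n\le N$,

$$\bar h(n)\ge U_n^{1-\delta}-CnM^2,\qquad h(n)\le\hat h(n)\le U_n^{1+3\delta}+CnM^{56}. \tag{15}$$

These bounds also control $h$ pointwise. Let

$$\Delta_n=\sup_x\big(U_n^{1+3\delta}-U_n^{1-\delta}\big),\qquad G=\sup_x\big[U_n^{1+3\delta}+CnM^{56}-h(n)\big].$$

By (15), $e\le G^{7/4}$ everywhere, so $|h-\bar h|\le CG^{7/8}\le G/2+C$. The lower bound in (15) then gives $G\le2\Delta_n+CnM^{56}$. Since $U^\mu_n$ increases with $\mu$,

$$\sup_x|h(x,n)-U_n^1(x)|\le2\Delta_n+CnM^{56}. \tag{16}$$

## IV. Results and Discussion

### A. Scaling limit and critical exponents

Let $D_\rho>0$ and $D\ge0$, and set

$$\alpha=\frac{1+2\rho}3,\qquad z=\frac{5-2\rho}3. \tag{17}$$

Take standard complex Brownian motions $W_k$, $k\in2\pi\mathbb Z\setminus\{0\}$, independent apart from $W_{-k}=W_k^*$. Let

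$$W(y,s)=\sqrt{2D_\rho}\sum_k|k|^{-\rho}e^{iky}W_k(s).$$

Because $2\alpha-z=2\rho-1$, the long-range part of the noise (2) can be realized for all $L$ at once as $\partial_t[L^\alpha W(x/L,t/L^z)]$.

For a path $\gamma$ with square-integrable velocity, define

$$I(\gamma,s)=\sqrt{2D_\rho}\sum_k|k|^{-\rho}\int_0^se^{ik\gamma(r)}\,dW_k(r),\qquad h_\infty(y,s)=\sup_{\gamma(s)=y}\Big[I(\gamma,s)-\frac1{2\lambda}\int_0^s\dot\gamma^2\Big]. \tag{18}$$

This is the variational solution [15] of the inviscid KPZ equation driven by $W$. We have displayed $\lambda$ to show that $h_\infty$ depends on $\lambda$, $D_\rho$ and $\rho$ only. Our first result is the following.

*The field $h_\infty$ is finite and continuous, and is almost surely defined by (18). For every $\nu$, every $T>0$ and every $j\ge1$,*

$$\lim_{L\to\infty}\Big\langle\max_{n\le TL^z}\,\sup_x\big|L^{-\alpha}h(x,n)-h_\infty(x/L,n/L^z)\big|^j\Big\rangle=0 . \tag{19}$$

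To prove this, let $\tau=L^{-z}$, and let $r^+$ be $r$ rounded up to a multiple of $\tau$. Paths are extended as constants after their final time. Define $I_L$ as $I$ in (18), but with $e^{ik\gamma(r)}$ replaced by

$$m_k(r)\,e^{ik\gamma(r^+)},\qquad m_k(r)=\exp\big[\Omega_{k/L}(r^+-r)/\tau\big].$$

The factors $m_k$ are uniformly bounded. For each fixed $k$ they tend to $1$ uniformly in $r$ as $L\to\infty$.

Let $\mathcal H[G,\mu]$ denote the supremum in (18) with $G$ in place of $I$ and $\mu$ in place of $\lambda$. Straight segments minimize the kinetic term, and $\alpha+z=2$. Equation (5) therefore gives

$$\big|L^{-\alpha}U^\mu_n(Ly)-\mathcal H[I_L,\mu](y,n\tau)\big|\le TL^{z-\alpha}\max_i\sup_x|\xi_i^0| . \tag{20}$$

We use three standard facts.

1. For a centered Gaussian process with variances at most $\Sigma^2$, Dudley's theorem [13] bounds $\langle\sup|G|\rangle$ by $C\Sigma+C\int_0^\Sigma\sqrt{\ln\mathcal N(\epsilon)}\,d\epsilon$. Here $\mathcal N$ is the covering number in the root-mean-square distance. When the integral converges, the process has a uniformly continuous version.
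2. The $j$th moment of such a supremum is at most $C_j$ times the $j$th power of its mean [13].
3. The unit ball of $H^1$ on an interval can be covered by $e^{C/\epsilon}$ balls of radius $\epsilon$ in the maximum norm [16].

Put $\theta=\rho-\frac12$, so that $\theta>\frac12$. Since $\sum_k|k|^{-2\rho}\min(1,k^2a^2)\le Ca^{2\theta}$, each of $G=I$, $I_L$ and $I_L-I$ has bounded variance and satisfies

$$\big\langle|G(\gamma,s)-G(\gamma',s')|^2\big\rangle\le C\big(\|\gamma-\gamma'\|_\infty^{2\theta}+|s-s'|\big).$$

By periodicity we may take $\gamma(0)\in[0,1]$. On the set $s\le T$, $\|\dot\gamma\|_2\le R$, with $R\ge1$, we then have $\ln\mathcal N(\epsilon)\le CR\epsilon^{-1/\theta}$. Consequently

$$\langle\sup|G|\rangle\le C\sqrt R\;\Sigma^{1-1/(2\theta)} .$$

For $G=I_L-I$ and fixed $R$, we may take

$$\Sigma^2=C(R^2\tau)^\theta+C\sum_k|k|^{-2\rho}\sup_r|m_k(r)-1|^2,$$

which tends to zero.

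Define $\|G\|_*=\sup_{\gamma,s}|G|/(1+\|\dot\gamma\|_2)$, and sum the last bounds over $R=1,2,4,\dots$ with weights $1/R$. All moments of $\|I\|_*$ and $\|I_L\|_*$ are then bounded, and all moments of $\|I_L-I\|_*$ tend to zero.

For $\frac12\le\mu\le2$, comparison with a constant path shows that only paths with $\|\dot\gamma\|_2\le4\|G\|_*+2$ matter in $\mathcal H[G,\mu]$. So $h_\infty$ is finite. It is also continuous, because a small change of $(y,s)$ is matched by translating, truncating or extending such a path, and $I$ is uniformly continuous on these paths. The same restriction gives

$$\sup_{y,s}\big|\mathcal H[I_L,\mu]-h_\infty\big|\le C\big(1+\|I\|_*+\|I_L\|_*\big)^2\big(\|I_L-I\|_*+|\mu-1|\big). \tag{21}$$

Insert (20) and (21) into (16), for $\mu=1-\delta$, $1$ and $1+3\delta$. By (4), every moment of the remaining errors $L^{z-\alpha}M^{56}$ and $L^{z-\alpha}\max_i\sup_x|\xi_i^0|$ tends to zero, because $\alpha-z=4(\rho-1)/3>0$. The constants in (20) and (21) do not depend on $\delta$. Letting $L\to\infty$ and then $\delta\to0$ proves (19).

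It remains to check that the limit is not flat. Adding $a\,s\cos2\pi y$ to $W$ changes its law on $[0,T]$ to an equivalent one. After this shift,

$$h_\infty(0,s)-h_\infty(\tfrac12,s)\ \ge\ \inf_{\gamma(s)=1/2}\int_0^s\Big[a(1-\cos2\pi\gamma)+\frac{\dot\gamma^2}4\Big]-2\|I\|_*-\|I\|_*^2 .$$

The right side diverges as $a\to\infty$. So the original height difference has an unbounded distribution for every $s>0$.

The mean squared width of the KS interface therefore equals $L^{2\alpha}[\omega(t/L^z)+o(1)]$, where $\omega$ is continuous, $\omega(0)=0$, and $\omega(s)>0$ for $s>0$. Thus (17) are its exact exponents. They are the values predicted for the KPZ equation with correlated noise [2,3].

### B. The case $K=0$, $\nu>0$

*For the KPZ equation with $D=0$, driven by the same $W$, the field $L^{-\alpha}\bar h$ converges in probability, uniformly as in (19), to the same $h_\infty$.*

Indeed, (4) still holds, because $L^{-1}\sum_kk^2D(k)/(1+k^2)$ is bounded. Section III A applies with $\psi=\nu\varphi'$. For the upper bound,

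$$v_t\le\nu v_{xx}+\tfrac12(1+\delta)v_x^2+CM^2,$$

and the parabola $b$ is a supersolution once $V$ is a large multiple of $M^2$. The ordinary maximum principle gives (8) with $h$ in place of $\hat h$. Hence $\bar h(n)$ lies between $U_n^{1-\delta}-CnM^2$ and $\varphi*U_n^{1+3\delta}+CnM^2$. The claim follows from (20), (21) and the continuity of $h_\infty$.

The coarse-grained KS and KPZ interfaces thus differ by $o(L^\alpha)$ when driven by the same noise, although their surface tensions have opposite signs.

### C. Height distribution for white noise

Now let $D_\rho=0$ and $D>0$, which is the equation of Ref. [6]. Define

$$S(H,t)=\frac{4\sqrt{2\lambda}}{15\pi D}\,\frac{H^{5/2}}{t^{1/2}}. \tag{22}$$

This is the exponent of the slow-growth tail of the KPZ equation with a flat initial condition, obtained by the optimal fluctuation method [17,18]. The noise strength in Ref. [18] is our $2D$. The corresponding KPZ result for a narrow wedge has been proved [19]. Meerson and Vilenkin [20] found the same tail for Eq. (1) with $\nu=0$, by a saddle-point calculation at short times. Our second result proves it at long times and in the presence of the instability.

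*For every $\nu$, all $H,t>0$ and $L\ge2\sqrt{Ht}$,*

$$\mathrm{Prob}\big[\bar h(0,t)\le-c_0t-H\big]\le e^{-S(H,t)}. \tag{23}$$

*If moreover $t\to\infty$ through integers, with $t(\ln L)^{29}\le H\le t^3$, then*

$$\ln\mathrm{Prob}\big[\bar h(0,t)\le-H\big]=-[1+o(1)]\,S(H,t). \tag{24}$$

Both proofs use the collapsing parabolic profile of Refs. [17,18], here only as a trial function. Its radius $a(s)$ is given by

$$a=a_0\cos^2\vartheta,\qquad s=\frac t\pi(2\vartheta+\sin2\vartheta),\qquad 0\le\vartheta\le\frac\pi2,\qquad a_0=\frac{2\sqrt{2Ht}}\pi .$$

Note that $2a_0<L$ and $S=2H^2a_0/(15Dt)$. With $m=a_0H/t$, direct calculation gives

$$\ddot a=-\frac m{a^2},\qquad \dot a(0)=0,\qquad \int_0^t\dot a^2\,ds=2H,\qquad \int_0^t\frac{ds}a=\frac{2t}{a_0}.$$

#### 1. Upper bound on the probability

The probability density $\sigma=\frac3{4a}(1-x^2/a^2)_+$ is transported by the velocity $x\dot a/a$, and tends to $\delta(x)$ as $s\to t$. It satisfies $\int\sigma x^2=a^2/5$ and $\int\sigma^2=3/(5a)$.

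By (6), $\bar h_t\ge\frac12\bar h_x^2-c_0+\bar\eta$. Therefore

$$\frac d{ds}\int\sigma\bar h\ \ge\ \int\sigma\Big(\tfrac12\bar h_x^2+\frac{x\dot a}a\bar h_x-c_0+\bar\eta\Big)\ \ge\ -\frac{\dot a^2}{10}-c_0+\int\sigma\bar\eta .$$

Integrating in time gives

$$\bar h(0,t)\ge-\frac H5-c_0t+\iint\sigma\bar\eta .$$

The last term is Gaussian, with zero mean and variance at most $2D\iint\sigma^2=12Dt/(5a_0)$. The probability that it is below $-4H/5$ is at most $\exp[-2H^2a_0/(15Dt)]$. This proves (23). Under the conditions of (24) we have $L\ge t$ and $H/t\to\infty$, so the upper bound in (24) follows as well.

#### 2. Lower bound on the probability

Fix a small $\epsilon>0$. Construct $a(s)$ for the parameters $H'=(1+\epsilon)H$ and $t'=(1+\epsilon')t$. Since $\frac m2\int_0^{t'}ds/a=H'$, we can choose $0<\epsilon'\le\epsilon$, depending only on $\epsilon$, so that

$$\frac m2\int_0^t\frac{ds}a\ge\Big(1+\frac\epsilon2\Big)H .$$

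On $[0,t]$ we shift the noise by the periodic extension of

$$\eta_*=-\frac m{2a}\Big(1-\frac{x^2}{a^2}\Big)_+ .$$

The cost of this shift is $S_*=(4D)^{-1}\iint\eta_*^2\le S(H',t')$. On $[0,t]$ the ratio $a/a_0$ stays bounded below. Hence $|\partial_x\eta_*|\le C\sqrt{H/t^3}\le C$, and $\chi=-\dot a/a$ satisfies $\chi(t)\le C/t$.

From $\dot\chi=\chi^2+m/a^3$ we obtain, for any path,

$$\frac d{ds}\frac{\chi\gamma^2}2\ge\frac{m\gamma^2}{2a^3}-\frac{\dot\gamma^2}2 .$$

Also $\eta_*(\gamma,s)\le-m/(2a)+m\gamma^2/(2a^3)$ and $\chi(0)=0$. Every path ending at $x$ therefore satisfies

$$\int_0^t\Big[\eta_*(\gamma,s)-\frac{\dot\gamma^2}2\Big]ds\le-\Big(1+\frac\epsilon2\Big)H+\frac{Cx^2}t. \tag{25}$$

For times up to $1$, the kernel of $e^{s\mathcal L}$ has unit integral, and its modulus has bounded integral and first moment. So the shift changes $M$ by at most $C$, and adds to $\xi_n(x)$ the quantity $\int_n^{n+1}\eta_*(x,s)\,ds+O(1)$. By (4), with probability at least $1/2$ under the shifted law, both $M$ and the random parts of all the kicks are at most $C\sqrt{\ln L}$.

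On this event we apply (15) and (5), and interpolate the points $x_i$ linearly. Evaluating $\eta_*$ along the interpolated path costs at most $C|x_{i+1}-x_i|$ per step. This is absorbed, up to a constant per step, by replacing $1+3\delta$ with $1+4\delta$. Since $\eta_*\le\eta_*/(1+4\delta)$, inequality (25) gives

$$h(x,t)\le-\frac{1+\epsilon/2}{1+4\delta}\,H+\frac{Cx^2}t+Ct(\ln L)^{28}.$$

With $\delta=\epsilon/16$ and $t$ large, this implies $\bar h(0,t)\le-H$.

Under the shifted law, the logarithm of its density relative to the original law is Gaussian, with mean $S_*$ and variance $2S_*$. By Chebyshev's inequality it exceeds $S_*+3\sqrt{S_*}$ with probability at most $2/9$. Hence

$$\mathrm{Prob}[\bar h(0,t)\le-H]\ge\Big(\frac12-\frac29\Big)e^{-S_*-3\sqrt{S_*}} .$$

Letting $t\to\infty$ and then $\epsilon\to0$ completes the proof of (24).

## V. Conclusions

We have bounded the one-dimensional noisy KS equation from both sides by the inviscid KPZ dynamics, for all values of the couplings. The instability and the surface diffusion enter the bounds only through the linear filtering of the noise over one time step and through a term of order $t(\ln L)^{28}$. We have not tried to optimize this power of the logarithm.

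When the relevant heights exceed that term, the equivalence suggested by the RG becomes a theorem. For noise with $1<\rho<3/2$ it holds for the entire height field, and it fixes both exponents. For white noise it holds for the slow-growth tail, whose exponent and amplitude are independent of $\nu$ and $K$.

The results fall short of the full conjecture in two ways. First, typical fluctuations for purely white noise are expected to be of order $t^{1/3}$, far below our error term, so we have not proved $z=3/2$. The same obstacle arises for $\rho\le1$. Reaching these cases would require control of the fluctuations of the growth velocity generated by the instability itself. Second, the cubic term in the weighted energy balance is not a total derivative in $d=2$, so the argument of Sec. III B does not carry over as it stands.

## References

[1] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

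[2] E. Medina, T. Hwa, M. Kardar, and Y.-C. Zhang, Phys. Rev. A **39**, 3053 (1989).

[3] H. K. Janssen, U. C. Täuber, and E. Frey, Eur. Phys. J. B **9**, 491 (1999).

[4] Y. Kuramoto and T. Tsuzuki, Prog. Theor. Phys. **55**, 356 (1976); G. I. Sivashinsky, Acta Astronaut. **4**, 1177 (1977).

[5] V. Yakhot, Phys. Rev. A **24**, 642 (1981). See also V. S. L'vov and I. Procaccia, Phys. Rev. Lett. **69**, 3543 (1992).

[6] R. Cuerno and K. B. Lauritsen, Phys. Rev. E **52**, 4853 (1995), cond-mat/9505076.

[7] K. Ueno, H. Sakaguchi, and M. Okamura, Phys. Rev. E **71**, 046138 (2005).

[8] L. Gosteva, N. Wschebor, and L. Canet, arXiv:2607.15784.

[9] D. Roy and R. Pandit, arXiv:1908.06007; M. Nicoli, E. Vivo, and R. Cuerno, arXiv:1203.2540.

[10] L. Giacomelli and F. Otto, Commun. Pure Appl. Math. **58**, 297 (2005); F. Otto, J. Funct. Anal. **257**, 2188 (2009); M. Goldman, M. Josien, and F. Otto, arXiv:1503.06059.

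[11] Z. Li, Q. Ke, Z. Qiu, and X.-Y. Zhang, arXiv:2612.32945, Proposition 5.2 and Theorem A.

[12] G. Da Prato, A. Debussche, and R. Temam, NoDEA **1**, 389 (1994); B. Ferrario, arXiv:0705.3321.

[13] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991), Chaps. 3 and 11.

[14] R. S. Laugesen, Commun. Pure Appl. Anal. **4**, 613 (2005).

[15] W. E, K. Khanin, A. Mazel, and Ya. Sinai, Ann. Math. **151**, 877 (2000), for spatially smooth noise.

[16] M. Sh. Birman and M. Z. Solomyak, Math. USSR-Sb. **2**, 295 (1967).

[17] I. V. Kolokolov and S. E. Korshunov, Phys. Rev. B **75**, 140201(R) (2007); **78**, 024206 (2008).

[18] B. Meerson, E. Katzav, and A. Vilenkin, Phys. Rev. Lett. **116**, 070601 (2016).

[19] I. Corwin and P. Ghosal, arXiv:1802.03273; L.-C. Tsai, arXiv:1809.03410.

[20] B. Meerson and A. Vilenkin, arXiv:2303.06606.
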